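\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\Large\bf 2D Stochastic Chemotaxis-Navier-Stokes System\\ without Structural Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We prove that the stochastic Chemotaxis-Navier-Stokes system on a smooth bounded planar domain has a unique global pathwise solution for every nonnegative cell density in $L^1$, every nonnegative oxygen concentration in $L^\infty$ and every solenoidal velocity in $L^2$. The sensitivity may be matrix-valued. It need not be related to the consumption rate, the data need not be small, the domain need not be convex, and the noise coefficient is only Lipschitz in $L^2$. The main step is a deterministic estimate: if the signal is bounded, then the mass lying above a high density level decreases by a fixed fraction when the level is multiplied by a fixed factor. We also prove uniqueness of weak solutions for nonconstant sensitivities.

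\tableofcontents

\section{Introduction}

This paper is concerned with the global well-posedness of the system
\begin{equation}\label{sys}
\begin{aligned}
& dn+u\cdot\nabla n\,dt=\delta\Delta n\,dt-\nabla\cdot\big(nS(x,c)\nabla c\big)dt,\\
& dc+u\cdot\nabla c\,dt=\mu\Delta c\,dt-k(c)n\,dt,\\
& du+(u\cdot\nabla)u\,dt+\nabla P\,dt=\nu\Delta u\,dt-n\nabla\phi\,dt+\sigma(u)dW_t,\\
& \nabla\cdot u=0,\qquad t>0,\ x\in\OO,
\end{aligned}
\end{equation}
where $\OO\subset\mathbb R^2$ is a bounded connected domain with smooth boundary. Bacteria of density $n$ consume oxygen of concentration $c$ at the rate $k(c)$, and they respond to its gradient through the $2\times2$ matrix $S$. Both are carried by a fluid with velocity $u$ and pressure $P$, which is driven by buoyancy and by a cylindrical Wiener process $W$. The constants $\delta,\mu,\nu$ are positive. With $\vv$ the outer normal, we impose
\begin{equation}\label{bc}
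(\delta\nabla n-nS\nabla c)\cdot\vv=0,\quad \partial_\vv c=0,\quad u=0\quad\text{on }\partial\OO,
\qquad (n,c,u)(0)=(n_0,c_0,u_0).
\end{equation}
For a scalar sensitivity $S=\chi(c)I$, the conditions on $n$ and $c$ are the Neumann conditions.

The model without noise goes back to Tuval et al.\ \cite{Tuval}. Winkler \cite{W12} obtained global classical solutions in convex planar domains for scalar $\chi>0$ satisfying
\begin{equation}\label{struct}
(k/\chi)'>0,\qquad (k/\chi)''\le0,\qquad (\chi k)'\ge0 .
\end{equation}
These conditions produce an entropy inequality. Convexity was removed in \cite{JWZ}. In the whole plane, \cite{CKLL} considers nondecreasing $\chi$ and $k$, and \cite{ZhZh,FL} consider rough data. Recently Shi, Wang and Yang \cite{SWY} proved global regularity in every dimension for the fluid-free system with $S=I$ and $k(c)=c$, again with the help of an entropy inequality. No such inequality is known for matrix-valued $S$. In that case bounded planar solutions were obtained for small $\|c_0\|_{L^\infty}$ by Li, Suen, Winkler and Xue \cite{LSWX} and by Cao \cite{Cao}. For large data, generalized solutions were constructed by Winkler \cite{W15} and Heihoff \cite{He1}, and they become smooth after a waiting time \cite{He2}. To our knowledge, blow-up before that time had not been excluded, even without fluid. For a related model with signal production and a decaying sensitivity, see \cite{AH}.

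The stochastic system was studied by Zhai and Zhang \cite{ZZ}, whose work is our starting point. They assume that $\OO$ is convex, that $S=\chi(c)I$ and that \eqref{struct} holds. Their Theorem 2.1 gives a unique global mild solution for positive data in $C(\bar\OO)\times W^{1,q}\times D(A^\alpha)$, $q>2$, $\alpha\in(\frac12,1)$, when $\sigma$ is Lipschitz in each of $H$, $D(A^{1/2})$ and $D(A^\alpha)$. Their Theorem 2.2 gives a unique weak solution for data of finite entropy when $\chi$ is constant. Later work includes large deviations \cite{CPZ}, martingale solutions in three dimensions \cite{ZL}, and a model with additional noise in the oxygen equation \cite{HMR}, which we do not consider.

We remove \eqref{struct}, the scalar form of $S$, the convexity, and all conditions on $\sigma$ except the one in $H$. We also allow arbitrary data in $L^1\times L^\infty\times H$. These are the spaces given by mass conservation, the maximum principle and the kinetic energy, and all three are scaling critical.

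The entropy is replaced by a study of $\int(n-\lambda)_+dx$. We test the density equation with $(1-\ell/n)_+$ for two different levels $\ell$. A high level shows that, at some moment in each short time interval, part of this mass is spread out. A low level shows that a definite amount stays spread out until the end of the interval. Logarithmic test functions, combined with the Trudinger--Moser inequality, were used for this model in \cite{W15,He1,He2} to obtain bounds integrated in time. The new point is the comparison of two levels, which gives a bound at every time. For the local theory we combine a cut-off argument as in \cite{ZZ} with Kato's weighted norms \cite{Kato}. A discontinuous $c_0$ creates a drift of size $t^{-1/2}$ that is not small, and we treat it with the form of Harris' theorem due to Hairer and Mattingly \cite{HM}.

Section 2 contains the assumptions and the results. The deterministic estimate is proved in Section 3. Mild solutions are treated in Section 4 and weak solutions in Section 5.

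\section{Framework and Statement of the Main Results}

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\OO)$. Let $H$ be the closure in $L^2$ of the solenoidal fields in $C_c^\infty(\OO)$, $\PP$ the projection onto $H$, $A$ the Dirichlet Stokes operator, and $V=D(A^{1/2})$. For $u,u'\in L^4$ define $B(u,u')\in V^*$ by $\langle B(u,u'),e\rangle=-\sum_{i,j}\int u_iu'_j\partial_ie_j$. The Neumann heat semigroup is $e^{t\Delta}$. The expression $e^{t\Delta}\nabla\cdot F$ is defined by
$\langle e^{t\Delta}\nabla\cdot F,\varphi\rangle=-\int F\cdot\nabla e^{t\Delta}\varphi$, which encodes the no-flux condition.

Let $W$ be a cylindrical Wiener process in a separable Hilbert space $U$, on a filtered probability space satisfying the usual conditions. Let $\mathcal L_0^2$ denote the Hilbert--Schmidt operators from $U$ to $H$. We assume:
\begin{itemize}
\item[({\bf C.1})] $S:\OO\times[0,\infty)\to\mathbb R^{2\times2}$ is measurable. On each set $\OO\times[0,M]$ it is bounded, and Lipschitz in $c$ uniformly in $x$.
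\item[({\bf C.2})] $k:[0,\infty)\to[0,\infty)$ is locally Lipschitz, $k(0)=0$, and $\phi\in W^{1,\infty}(\OO)$.
\item[({\bf C.3})] $\sigma:H\to\mathcal L_0^2$ is Lipschitz.
\end{itemize}
For $c<0$ we give $S$ and $k$ their values at $c=0$. The initial data are deterministic and satisfy
\begin{equation}\label{data}
0\le n_0\in L^1,\qquad 0\le c_0\in L^\infty,\qquad u_0\in H .
\end{equation}

\begin{definition}\label{mild}
An adapted process $(n,c,u)$ is a mild solution of \eqref{sys}--\eqref{bc} if, almost surely:

(1) it is continuous on $(0,\infty)$ with values in $C(\bar\OO)\times C^1(\bar\OO)\times L^4$, and $(n,u)\in C([0,\infty);L^1\times H)$;

(2) as $t\downarrow0$, $\|c(t)\|_\infty+t^{1/2}\|\nabla c(t)\|_\infty$ stays bounded and $t\|n(t)\|_\infty+t^{1/4}\|u(t)\|_4\to0$;

(3) for all $t>0$,
\begin{equation}\label{mildeq}
\begin{aligned}
n(t)&=e^{t\delta\Delta}n_0-\int_0^te^{(t-s)\delta\Delta}\nabla\cdot\big(nu+nS(\cdot,c)\nabla c\big)ds,\\
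c(t)&=e^{t\mu\Delta}c_0-\int_0^te^{(t-s)\mu\Delta}\big(u\cdot\nabla c+k(c)n\big)ds,\\
u(t)&=e^{-t\nu A}u_0-\int_0^te^{-(t-s)\nu A}\big(B(u,u)+\PP(n\nabla\phi)\big)ds+\int_0^te^{-(t-s)\nu A}\sigma(u)dW_s .
\end{aligned}
\end{equation}
Mild solutions on $[0,\zeta]$, for a stopping time $\zeta>0$, are defined in the same way.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm({\bf C.1})--({\bf C.3})} and \eqref{data}. Then \eqref{sys}--\eqref{bc} has a unique global mild solution. It has the following properties.

(a) Almost surely $n\ge0$, $\|n(t)\|_1=\|n_0\|_1$, $0\le c\le\|c_0\|_\infty$ and $u\in L^2_{loc}([0,\infty);V)$. Moreover $\EE\sup_{t\le T}\|u(t)\|_2^p<\infty$ for all finite $p$ and $T$.

(b) There is a deterministic constant $C$, independent of $u_0$ and $\sigma$, such that almost surely
\[
\|n(t)\|_\infty+\|\nabla c(t)\|_\infty^2\le C\Big(1+\frac1t+\sup_{t/2\le s\le t}\|u(s)\|_4^4\Big),\qquad t>0 .
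\]

(c) If $\sigma=0$, then $\sup_{t\ge1}\big(\|n(t)\|_\infty+\|\nabla c(t)\|_\infty+\|u(t)\|_4\big)<\infty$.
\end{theorem}

For regular data we recover the conclusion of \cite[Theorem 2.1]{ZZ}, without \eqref{struct}, convexity, or the condition in $D(A^{1/2})$.

\begin{corollary}\label{reg}
In Theorem \ref{main}, let $S=\chi(c)I$ with $\chi,k\in C^2$. Let $(n_0,c_0,u_0)\in C(\bar\OO)\times W^{1,q}\times D(A^\alpha)$ with $q>2$ and $\alpha\in(\frac12,1)$. Suppose also that $\sigma$ is Lipschitz from $D(A^\alpha)$ to the Hilbert--Schmidt operators from $U$ to $D(A^\alpha)$. Then almost every path of the solution is bounded in $C(\bar\OO)\times W^{1,q}\times D(A^\alpha)$ on every interval $[0,T]$.
\end{corollary}

\begin{definition}\label{weak}
A progressively measurable process $(n,c,u)$ is a weak solution if, almost surely, for every $T>0$:

(1) $0\le n\in L^\infty(0,T;L^1)\cap L^2(0,T;L^2)$, $0\le c\le\|c_0\|_\infty$, $\nabla c\in L^4(0,T;L^4)$, and $u\in C([0,T];H)\cap L^2(0,T;V)$;

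(2) for all $\psi\in C^\infty([0,T]\times\bar\OO)$ with $\psi(T)=0$ and $\partial_\vv\psi=0$,
\begin{align*}
-\int_\OO n_0\psi(0)&=\int_0^T\!\!\int_\OO n\big[\partial_t\psi+\delta\Delta\psi+(u+S(\cdot,c)\nabla c)\cdot\nabla\psi\big],\\
-\int_\OO c_0\psi(0)&=\int_0^T\!\!\int_\OO c\big[\partial_t\psi+\mu\Delta\psi\big]-\big(u\cdot\nabla c+k(c)n\big)\psi;
\end{align*}

(3) the integrated equation for $u$ holds in $V^*$.
\end{definition}

By the Gagliardo--Nirenberg inequality, the weak solutions of \cite{ZZ} have the integrability in (1). We let test functions reach the boundary so that \eqref{bc} is part of the definition. The next result removes the restriction to constant $\chi$ from the uniqueness statement of \cite[Theorem 2.2]{ZZ}.

\begin{theorem}\label{weakthm}
Under the assumptions of Theorem \ref{main}, every weak solution coincides, almost surely and for almost every $t$, with the mild solution.
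\end{theorem}

Global existence rests on the following deterministic estimate. A variational solution is one that lies in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$ and satisfies the equation when tested with functions in $H^1=W^{1,2}(\OO)$.

\begin{theorem}\label{apriori}
Let $u\in L^\infty(0,T;H\cap L^4)$ with $\|u(t)\|_4\le\bar u$. Let $n\ge0$ and $c$ be variational solutions of
\begin{equation}\label{det}
\partial_tn+u\cdot\nabla n=\delta\Delta n-\nabla\cdot(nb),\qquad
\partial_tc+u\cdot\nabla c=\mu\Delta c+f,
\end{equation}
with no-flux boundary conditions, and let $n$ and $\nabla c$ be bounded on $(0,T)\times\OO$. Suppose that $b$ and $f$ are measurable and that, for positive constants $L,K,M,m$,
\[
|b|\le L|\nabla c|,\qquad |f|\le Kn,\qquad |c|\le M,\qquad \|n(t)\|_1\le m .
\]
Then
\[
\|n(t)\|_\infty+\|\nabla c(t)\|_\infty^2\le C\big(1+t^{-1}+\bar u^4\big),\qquad 0<t\le T,
\]
where $C$ depends only on $\OO,\delta,\mu,L,K,M,m$.
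\end{theorem}

\begin{Rem}
The heat equation shows that the rate $t^{-1}$ is optimal. The bound on $c$ cannot be omitted, because the planar Keller--Segel system has solutions that blow up \cite{HV}; multiply its signal by $e^t$ to obtain the form \eqref{det}.
\end{Rem}

We close the section with the linear estimates that we use. The Neumann heat kernel satisfies, for $0<t\le T$,
\begin{equation}\label{gauss}
p_t(x,y)+\sqrt t\,|\nabla_xp_t(x,y)|\le\frac Ct e^{-|x-y|^2/(Ct)},\qquad
p_t(x,y)\ge\frac1{Ct}e^{-C|x-y|^2/t};
\end{equation}
see \cite{CK} and \cite[Lemma 2.2]{SWY}. Hence, for $1\le p\le q\le\infty$ and $\vartheta=\frac1p-\frac1q$,
\begin{equation}\label{heat}
\|e^{t\Delta}f\|_q\le Ct^{-\vartheta}\|f\|_p,\quad
\|\nabla e^{t\Delta}f\|_q\le Ct^{-\frac12-\vartheta}\|f\|_p,\quad
\|e^{t\Delta}\nabla\cdot F\|_q\le Ct^{-\frac12-\vartheta}\|F\|_p .
\end{equation}
Also $\|\nabla e^{t\Delta}f\|_p\le C\|\nabla f\|_p$, by \eqref{gauss} for $p=\infty$ and by \cite[Lemma 1.3]{W10} for $p=4$.

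The Stokes semigroup is bounded in $L^4$ \cite{Giga}. Since $D(A^{1/4})\subset L^4$ and $D(A^{5/8})\subset L^\infty$, spectral calculus and duality give, for all $t>0$,
\begin{equation}\label{stokes}
\begin{gathered}
\|e^{-tA}B(u,u')\|_2+t^{1/4}\|e^{-tA}B(u,u')\|_4\le Ct^{-1/2}\|u\|_4\|u'\|_4,\\
\|e^{-tA}\PP f\|_2+t^{1/4}\|e^{-tA}\PP f\|_4\le Ct^{-1/4}\|f\|_{4/3},\qquad
\|e^{-tA}\PP f\|_4\le Ct^{-7/8}\|f\|_1 .
\end{gathered}
\end{equation}

Finally, let $Z(t)=\int_0^te^{-(t-s)\nu A}g(s)dW_s$, where $g$ is progressively measurable with bounded paths in $\mathcal L_0^2$. By the factorization method \cite[Section 5.3]{DZ}, $Z\in C([0,T];D(A^\beta))$ almost surely for every $\beta<\frac12$. Factorization with exponent $\frac38$, applied to $e^{-t(\nu A+\Lambda)}$, gives for $\Lambda\ge1$
\begin{equation}\label{conv}
\EE\sup_{t\le T}e^{-16\Lambda t}\|A^{1/4}Z(t)\|_2^{16}\le C_T\Lambda^{-2}\sup_{t\le T}\EE\,e^{-16\Lambda t}\|g(t)\|_{\mathcal L_0^2}^{16}.
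\end{equation}
The factor $\Lambda^{-2}$ comes from $\big(\int_0^\infty r^{-3/4}e^{-2\Lambda r}dr\big)^8$.

\section{A Priori Estimates for the Density}

In this section we prove Theorem \ref{apriori}. All constants depend only on $\OO,\delta,\mu,L,K,M,m$, and \eqref{heat} is used only for times at most $1$.

If $\Psi'$ is Lipschitz and piecewise $C^1$, the chain rule for variational solutions gives
\begin{equation}\label{chain}
\frac d{dt}\int_\OO\Psi(n)=-\delta\int_\OO\Psi''(n)|\nabla n|^2+\int_\OO\Psi''(n)\,n\,b\cdot\nabla n .
\end{equation}
The velocity drops out because $H$ is orthogonal to gradients of $H^1$ functions. The sign of $n$ plays no role in \eqref{chain}.

\subsection{Two Auxiliary Lemmas}

\begin{lemma}\label{grad}
There is $\kappa>0$ with the following property. Set $h_*=\kappa/(1+\bar u^4)$ and let $0<h\le2h_*$. If $z(s)\in W^{1,\infty}$, $f_1$ is bounded and $f_2$ is bounded in $L^4$, then the Neumann problem $\partial_tz+u\cdot\nabla z=\mu\Delta z+f_1+f_2$ has a unique variational solution on $[s,s+h]$, and
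\[
\|\nabla z(s+h)\|_\infty\le C\big(h^{-1/2}\|z(s)\|_\infty+h^{1/2}\sup\|f_1\|_\infty+h^{1/4}\sup\|f_2\|_4\big).
\]
\end{lemma}

\begin{proof}
Consider the operator $z\mapsto\int_s^te^{(t-r)\mu\Delta}(u\cdot\nabla z)dr$. The gradient of its value is bounded in $L^\infty$ by $C\bar u\int_s^t(t-r)^{-3/4}\|\nabla z(r)\|_\infty dr$. So its norm is at most $C\bar uh^{1/4}\le\frac12$ for small $\kappa$, both for $\sup_t\|\nabla z(t)\|_\infty$ and for $\sup_t(t-s)^{1/2}\|\nabla z(t)\|_\infty$. The first bound gives a solution by a Neumann series. The second, together with \eqref{heat}, gives the estimate. Uniqueness follows from the $L^2$ energy identity.
\end{proof}

We decrease $\kappa$ so that $\kappa\le\min\{\frac12,|\OO|/(2m)\}$. The next lemma is a De Giorgi-type version of Trudinger's inequality. It is the step that is special to two dimensions.

\begin{lemma}\label{level}
Let $0\le v\in H^1$, $|\{v>0\}|\le|\OO|/2$ and $\|\nabla v\|_2^2\le E$. Then
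\[
|\{v>j\}|\le(C_\OO E/j)^j\,|\{v>0\}|,\qquad j=1,2,\dots
\]
\end{lemma}

\begin{proof}
The function $v_i=\min\{(v-i)_+,1\}$ vanishes on at least half of $\OO$. The Sobolev--Poincar\'e and Cauchy--Schwarz inequalities give
\[
|\{v>i+1\}|\le\|v_i\|_2^2\le C_\OO\|\nabla v_i\|_1^2\le C_\OO\,|\{v>i\}|\int_{\{i<v<i+1\}}|\nabla v|^2 .
\]
Multiply these inequalities for $i=0,\dots,j-1$ and use the inequality between the geometric and arithmetic means.
\end{proof}

\subsection{Decay of the Mass above a Level}

\begin{proposition}\label{tail}
There is $\eta\in(0,\frac12]$ with the following property. Let $0<h\le h_*$, $\lambda=\eta/h$ and $0<a\le m$. If
\[
\int_\OO(n(t)-\lambda)_+\le a\quad\text{for all }t\in[t_0,t_0+2h]\subset[0,T],
\]
then
\[
\int_\OO\Big(n(t_0+2h)-\frac4h\Big)_+\le\Big(1-\frac\eta2\Big)a .
\]
\end{proposition}

\begin{proof}
We choose $\eta$ at the end. The constants $C_1,C_2,E,R$ below do not depend on $\eta\in(0,\frac12]$. Put $J=[t_0+h,t_0+2h]$.

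\emph{Step 1: splitting the drift.} Write $f=f_1+f_2$ with $f_1=f\min\{1,\lambda/n\}$, so that
\begin{equation}\label{split}
|f_1|\le K\lambda,\qquad |f_2|\le K(n-\lambda)_+ .
\end{equation}
Let $c_1$ solve the equation for $c$ with source $f_1$ and $c_1(t_0)=c(t_0)$, and let $c_2=c-c_1$. The maximum principle gives $|c_1|\le M+2K\lambda h\le M+K$, hence $|c_2|\le2M+K$. By Lemma \ref{grad}, $\|\nabla c_1(t)\|_\infty\le Ch^{-1/2}$ for $t\in J$. Testing the equation for $c_2$ with $c_2$ gives
\[
\mu\int_{t_0}^{t_0+2h}\|\nabla c_2\|_2^2\,dt\le\int_{t_0}^{t_0+2h}\!\!\int_\OO f_2c_2\le(2M+K)K\cdot2ha .
\]
With $g=2L^2|\nabla c_2|^2$, we therefore have
\begin{equation}\label{drift}
|b|^2\le\frac{C_1}h+g\quad\text{on }J\times\OO,\qquad\int_J\int_\OO g\le C_1ha .
\end{equation}
For $\ell>0$ set $v_\ell=\ln_+(n/\ell)$ and
\[
\Psi_\ell(r)=r-\ell-\ell\ln(r/\ell)\quad(r\ge\ell),\qquad\Psi_\ell(r)=0\quad(r<\ell).
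\]
Then $\Psi_\ell''(r)=\ell r^{-2}1_{\{r>\ell\}}$. Let $C_2=C_1/\delta$. By \eqref{chain}, Young's inequality and \eqref{drift}, on $J$ we have
\begin{equation}\label{log}
\frac d{dt}\int_\OO\Psi_\ell(n)+\frac{\delta\ell}2\|\nabla v_\ell\|_2^2
\le\frac\ell{2\delta}\int_{\{n>\ell\}}|b|^2
\le\frac{C_2\ell}{2h}|\{n>\ell\}|+\frac\ell{2\delta}\int_\OO g .
\end{equation}

\emph{Step 2: the high level.} Take $\ell=2/h$. Since $\ell-\lambda\ge1/h$, on $J$ we have
\[
|\{n>\ell\}|\le ha\le|\OO|/2,\qquad 0\le\int_\OO\Psi_\ell(n)\le a .
\]
Integrating \eqref{log} over $J$ gives $\frac\delta h\int_J\|\nabla v_\ell\|_2^2\,dt\le(1+2C_2)a$. So there is $s\in J$ with
\[
\|\nabla v_\ell(s)\|_2^2\le E:=(1+2C_2)m/\delta .
\]
By Lemma \ref{level}, for every integer $i\ge1$,
\[
\int_\OO(n(s)-\ell e^i)_+\le\sum_{j\ge i}\ell e^{j+1}|\{v_\ell(s)>j\}|\le2ea\sum_{j\ge i}\Big(\frac{eC_\OO E}j\Big)^j .
\]
Fix $i$ so that the right side is at most $a/2$, and put $R=2e^i$. Then
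\begin{equation}\label{good}
\int_\OO(n(s)-R/h)_+\le a/2 .
\end{equation}

\emph{Step 3: the low level.} Take $\ell=2\lambda$ and define
\[
D(t)=a-\int_\OO\Psi_{2\lambda}(n(t)),\qquad G(r)=(r-\lambda)_+-\Psi_{2\lambda}(r).
\]
We have $G(r)=(r-\lambda)_+$ for $r\le2\lambda$, and $G(r)=\lambda+2\lambda\ln\frac r{2\lambda}$ for $r\ge2\lambda$. Hence
\[
D(t)\ge\int_\OO G(n(t))\ge\lambda|\{n(t)>2\lambda\}| .
\]
So \eqref{log} implies $D'\ge-\frac{C_2}hD-\frac\lambda\delta\int_\OO g$ on $J$. By \eqref{drift} and $\lambda h=\eta$,
\begin{equation}\label{D}
D(t_0+2h)\ge e^{-C_2}D(s)-C_2\eta a .
\end{equation}
The function $G$ is nondecreasing, is concave on $[\lambda,\infty)$, and vanishes at $\lambda$. Comparison with its chord over $[\lambda,R/h]$ gives
\[
G(r)\ge\theta\big[(r-\lambda)_+-(r-R/h)_+\big],\qquad
\theta:=\frac{G(R/h)}{R/h-\lambda}\in\Big[\frac{2\eta}R\ln\frac R{2\eta},\,1\Big].
\]
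Using \eqref{good}, we obtain
\[
D(s)\ge a-(1-\theta)\int_\OO(n(s)-\lambda)_+-\theta\int_\OO(n(s)-R/h)_+\ge\frac{\theta a}2 .
\]
Substituting this into \eqref{D} yields
\[
D(t_0+2h)\ge\eta a\Big(\frac{e^{-C_2}}R\ln\frac R{2\eta}-C_2\Big).
\]
We now fix $\eta$ so small that the bracket is at least $1$. Then
\[
\int_\OO\Psi_{2\lambda}(n(t_0+2h))\le(1-\eta)a\le(1-\eta/2)^2a .
\]
For $r\ge4/h$ we have $\Psi_{2\lambda}'(r)=1-2\lambda/r\ge1-\eta/2$. Thus $\Psi_{2\lambda}(r)\ge(1-\eta/2)(r-4/h)_+$ for all $r$, and the proposition follows.
\end{proof}

\subsection{Pointwise Bounds}

\begin{lemma}\label{half}
There are $\eps>0$ and $\Gamma\ge2$ with the following property. Let $\lambda>0$ and $N\ge\Gamma(\lambda+1+\bar u^4)$. If $\|n\|_\infty\le N$ and $\int_\OO(n-\lambda)_+\le\eps$ on $[t-\Gamma/N,t]\subset[0,T]$, then $\|n(t)\|_\infty\le N/2$.
\end{lemma}

\begin{proof}
Let $\varrho\ge1$ and $\Gamma\ge\varrho/\kappa$. Then $\Gamma\ge\varrho+1$ and $\varrho/N\le h_*$. Split $f$ as in \eqref{split}, so that $\|f_2\|_4\le K\eps^{1/4}N^{3/4}$. Lemma \ref{grad} with $h=\varrho/N$ gives
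\[
\|\nabla c(s)\|_\infty\le C\sqrt N\big(\varrho^{-1/2}+\varrho^{1/2}\Gamma^{-1}+(\varrho\eps)^{1/4}\big),\qquad s\in[t-1/N,t].
\]
Duhamel's formula for $n$ on $[t-1/N,t]$ and \eqref{heat} now give
\begin{align*}
\|n(t)\|_\infty&\le\lambda+C\eps N+CN^{1/2}\sup_s\|\nabla c(s)\|_\infty+C\bar uN^{3/4}\\
&\le CN\big(\eps+\varrho^{-1/2}+\varrho^{1/2}\Gamma^{-1}+(\varrho\eps)^{1/4}+\Gamma^{-1/4}\big).
\end{align*}
Choose $\varrho$ large, then $\eps$ small and $\Gamma$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Fix $t\in(0,T]$ and set
\[
\lambda_0=\frac1{h_*}+\frac4t,\qquad\lambda_{j+1}=\frac{4\lambda_j}\eta,\qquad t_0=0,\qquad t_{j+1}=t_j+\frac{2\eta}{\lambda_j}.
\]
Then $t_j\le2/\lambda_0$ for all $j$. Induction with Proposition \ref{tail}, with $h=\eta/\lambda_j$, gives
\[
\int_\OO(n(s)-\lambda_j)_+\le(1-\eta/2)^jm,\qquad s\in[t_j,T].
\]
Fix $j$ so that the right side is at most $\eps$, and put $N_*=\Gamma(\lambda_j+1+\bar u^4)$. Then $\Gamma\lambda_0\le N_*\le C\lambda_0$.

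Since $n$ is bounded, $n\le2^iN_*$ for some $i\ge1$. Apply Lemma \ref{half} successively with $N=2^iN_*,\dots,2N_*$. Each application halves the bound and moves the left end of the time interval forward by $\Gamma/N$. These shifts add up to at most $\Gamma/N_*\le1/\lambda_0$. Hence $\|n\|_\infty\le C\lambda_0$ on $[3/\lambda_0,T]$. Lemma \ref{grad} with $h=1/\lambda_0$ and $f_1=f$ then gives $\|\nabla c\|_\infty^2\le C\lambda_0$ on $[4/\lambda_0,T]$. This interval contains $t$.
\end{proof}

\section{Existence and Uniqueness of Mild Solutions}

In this section we prove Theorem \ref{main} and Corollary \ref{reg}. Put $M=\|c_0\|_\infty$ and $m=\|n_0\|_1$. We begin with the properties that every solution has.

\begin{lemma}\label{basic}
A mild solution satisfies $n\ge0$, $\|n(t)\|_1=m$ and $0\le c\le M$ on its interval of existence.
\end{lemma}

\begin{proof}
On compact intervals of positive times, $n$, $\nabla c$ and $\|u\|_4$ are bounded, so $n$ and $c$ are variational solutions there. Apply \eqref{chain} with $b=S\nabla c$ and $\Psi(r)=(r_-^2+\eps^2)^{1/2}$. Since $0\le r^2\Psi''(r)\le\eps$, letting $\eps\to0$ shows that $\int n_-$ is nonincreasing. Testing with $1$ shows that $\int n$ is constant. As $n(t)\to n_0$ in $L^1$, the assertions on $n$ follow.

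Next test the equation for $c$ with $(c-M)_+$ and with $c_-$. Since $nk(c)\ge0$, and $k(c)=0$ for $c\le0$, both $\|(c-M)_+\|_2$ and $\|c_-\|_2$ are nonincreasing. The source in that equation is $O(t^{-3/4})$ in $L^4$, so $c(t)\to c_0$ in $L^2$.
\end{proof}

We may therefore replace $S(x,c)$ and $k(c)$ by $S(x,c\wedge M)$ and $k(c\wedge M)$ without changing the set of solutions. From now on both are bounded and globally Lipschitz in $c$. We fix $T>0$ and allow constants to depend on $T$, unless we say otherwise.

\subsection{A Linear Equation with Singular Drift}

Let $b$ be a measurable vector field with $\|b(t)\|_\infty\le L_*t^{-1/2}$ on $(0,T]$. For $0<s<t\le T$, let $\GG_{t,s}$ be the solution operator of $\partial_ty=\delta\Delta y-\nabla\cdot(by)$ with no-flux condition. Its adjoint is given by $\GG^*_{t,s}\varphi=\psi(s)$, where
\[
\partial_r\psi+\delta\Delta\psi+b\cdot\nabla\psi=0,\qquad\partial_\vv\psi=0,\qquad\psi(t)=\varphi .
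\]
By the maximum principle $\GG^*_{t,s}$ is a Markov operator, so $\GG_{t,s}$ is a contraction in $L^1$.

On $[t/4,t]$ the drift is at most $2L_*t^{-1/2}$. Duhamel's formula and the singular Gronwall lemma \cite[Section 7.1]{Henry} therefore show that, for $t/4\le s<t$, the operators $\GG_{t,s}$ and $\GG_{t,s}\nabla\cdot$ obey the bounds \eqref{heat} for $e^{(t-s)\Delta}$ and $e^{(t-s)\Delta}\nabla\cdot$. (Treat $\vartheta<\frac12$ first and then compose.) In the same range they give
\begin{equation}\label{adj}
\|\nabla\GG^*_{t,s}\varphi\|_\infty\le C\min\big\{(t-s)^{-1/2}\|\varphi\|_\infty,\|\nabla\varphi\|_\infty\big\},\qquad
\|\GG^*_{t,s}\varphi-\varphi\|_\infty\le C\sqrt t\,\|\nabla\varphi\|_\infty .
\end{equation}
All constants in this subsection depend on $b$ only through $L_*$. For $s\ll t$, \eqref{adj} gives only the gradient bound $Cs^{-1/2}\|\varphi\|_\infty$, and we need slightly more.

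\begin{lemma}\label{harris}
There is $\gamma\in(0,\frac14]$ such that
\[
\|\nabla\GG^*_{t,s}\varphi\|_\infty\le Cs^{-1/2}(s/t)^\gamma\|\varphi\|_\infty,\qquad0<s\le t/2 .
\]
\end{lemma}

\begin{proof}
Let $4s\le T$ and let $\pi(x,dz)$ be the kernel of $\GG^*_{4s,s}$. Applying \eqref{adj} to $\varphi=|\cdot-x|$ gives
\begin{equation}\label{moment}
\int|z-x|\,\pi(x,dz)\le C_3\sqrt s .
\end{equation}

Let $\varphi$ be continuous with $0\le\varphi\le1$. On $[s,4s]$, the function
\[
\zeta(r)=e^{-L_*^2(4s-r)/(2\delta s)}\big(e^{(4s-r)\delta\Delta}\varphi\big)^2
\]
satisfies $\partial_r\zeta+\delta\Delta\zeta+b\cdot\nabla\zeta\ge0$ by Young's inequality, and $\zeta(4s)\le\varphi$. Hence
\[
\GG^*_{4s,s}\varphi\ge e^{-3L_*^2/(2\delta)}\big(e^{3s\delta\Delta}\varphi\big)^2 .
\]
The same holds for $1-\varphi$. One of these two functions has mean at least $\frac12$ on $\{z\in\OO:|z-x|<\sqrt s\}$. By the lower bound in \eqref{gauss}, there is $\omega\in(0,1)$ such that its image under $\GG^*_{4s,s}$ is at least $\omega$ at every $y$ with $|y-x|\le4C_3\sqrt s$. For such $y$ we conclude that
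\begin{equation}\label{overlap}
\sup_{0\le\varphi\le1}\big|\GG^*_{4s,s}\varphi(x)-\GG^*_{4s,s}\varphi(y)\big|\le1-\omega .
\end{equation}

As in \cite{HM}, set $\beta=\omega/(2C_3)$ and
\[
N_s(\varphi)=\sup_{x,y}\frac{|\varphi(x)-\varphi(y)|}{1+\beta|x-y|/\sqrt s}.
\]
Let $N_{4s}(\varphi)\le1$ and $d=|x-y|/\sqrt s$. Let $(\xi,\xi')$ be a maximal coupling of $\pi(x,\cdot)$ and $\pi(y,\cdot)$. By \eqref{moment},
\[
\big|\GG^*_{4s,s}\varphi(x)-\GG^*_{4s,s}\varphi(y)\big|\le\mathbb P(\xi\ne\xi')+\beta d/2+\beta C_3 .
\]
If $d\ge4C_3$, the right side is at most $1+\frac34\beta d\le\frac{1+3\beta C_3}{1+4\beta C_3}(1+\beta d)$. If $d<4C_3$, then by \eqref{overlap} it is at most $(1-\frac\omega2)(1+\beta d)$. Thus $N_s(\GG^*_{4s,s}\varphi)\le\theta N_{4s}(\varphi)$ with $\theta<1$ independent of $s$.

Now let $s\le t/2$ and iterate along the times $2s\cdot4^j\le t$. For some $\gamma\in(0,\frac14]$, the function $\psi=\GG^*_{t,2s}\varphi$ satisfies $N_{2s}(\psi)\le C(s/t)^\gamma\|\varphi\|_\infty$. By \eqref{gauss},
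\[
\|\psi-e^{s\Delta}\psi\|_\infty+\sqrt s\,\|\nabla e^{s\Delta}\psi\|_\infty\le CN_{2s}(\psi).
\]
Apply the two gradient bounds in \eqref{adj} for $\GG^*_{2s,s}$ to $\psi-e^{s\Delta}\psi$ and $e^{s\Delta}\psi$, respectively.
\end{proof}

For a bounded function $g\ge0$ and a vector field $F$, define
\[
\II g(t)=\int_0^1(1-r)^{-3/4}r^{\gamma-1}g(rt)\,dr,\qquad
g_F(t)=t^{1/2}\|F(t)\|_1+t^{5/4}\|F(t)\|_4 .
\]

\begin{lemma}\label{linear}
Let $y_0\in L^1$ and let $g_F$ be bounded. The equation
\begin{equation}\label{lineq}
y(t)=e^{t\delta\Delta}y_0-\int_0^te^{(t-s)\delta\Delta}\nabla\cdot(by+F)\,ds
\end{equation}
has exactly one solution for which $\|y(t)\|_1+t\|y(t)\|_\infty$ is bounded. It is continuous from $(0,T]$ to $C(\bar\OO)$. If $y_0=0$, then
\begin{equation}\label{linest}
\|y(t)\|_1+t\|y(t)\|_\infty\le C\,\II g_F(t).
\end{equation}
If $g_F(t)+t^{1/2}\|b(t)\|_1\to0$ as $t\downarrow0$, then $\|y(t)-y_0\|_1+t\|y(t)\|_\infty\to0$.
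\end{lemma}

\begin{proof}
Let $y$ be such a solution with $y_0=0$. For $0<r\le t/2$,
\[
y(t)=\GG_{t,r}y(r)-\int_r^t\GG_{t,s}\nabla\cdot F\,ds .
\]
By \eqref{lineq} and Lemma \ref{harris},
\[
|\langle y(r),\GG^*_{t,r}\varphi\rangle|\le C\|\nabla\GG^*_{t,r}\varphi\|_\infty\int_0^r\|by+F\|_1ds\le C_{y,F}(r/t)^\gamma\|\varphi\|_\infty .
\]
Letting $r\to0$ gives $y(t)=-\int_0^t\GG_{t,s}\nabla\cdot F\,ds$. For $s\le t/4$, write $\GG_{t,s}=\GG_{t,t/2}\GG_{t/2,s}$ and use the dual form of Lemma \ref{harris}:
\[
\|\GG_{t,s}\nabla\cdot F\|_1+t\|\GG_{t,s}\nabla\cdot F\|_\infty\le Cs^{-1}(s/t)^\gamma g_F(s).
\]
For $s>t/4$, the left side is at most $C(t-s)^{-3/4}t^{-1/4}g_F(s)$, by the $L^1\to L^1$ and $L^4\to L^\infty$ bounds. This proves \eqref{linest}, and hence uniqueness.

For existence, replace $b$ and $F$ by zero on $(0,\eps)$. The coefficients are then nonsingular, and the solution $y_\eps$ satisfies
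\begin{equation}\label{unif}
\|y_\eps(t)\|_1+t\|y_\eps(t)\|_\infty\le C(\|y_0\|_1+\sup g_F).
\end{equation}
For $\eps'<\eps$, the difference $y_{\eps'}-y_\eps$ solves \eqref{lineq} with drift $1_{(\eps,T]}b$, zero datum and forcing $1_{(\eps',\eps)}(by_{\eps'}+F)$. By \eqref{linest}, its $L^1$ and $L^\infty$ norms at a fixed time $t$ are $O(\II1_{(0,\eps)}(t))$, which tends to zero. Dominated convergence gives a solution satisfying \eqref{unif}. Its continuity follows from \eqref{lineq} and \eqref{heat}.

By \eqref{unif} and density, it suffices to prove the last assertion for bounded $y_0$. In that case $y-e^{t\delta\Delta}y_0$ solves \eqref{lineq} with zero datum and forcing $F'=F+be^{t\delta\Delta}y_0$. Since $g_{F'}(t)\to0$, \eqref{linest} completes the proof.
\end{proof}

\subsection{Existence of Local Solutions}

Put $c_*(t)=e^{t\mu\Delta}c_0$ and $b_*=S(\cdot,c_*)\nabla c_*$. Then $\|\nabla c_*(t)\|_\infty\le Ct^{-1/2}$, and $t^{1/2}\|\nabla c_*(t)\|_2\to0$ by the spectral theorem. So Lemma \ref{linear} applies with $b=b_*$. We write $c=c_*+w$ and take $X=(n,w,u)$ as the unknown. Define
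\begin{gather*}
[n]_t=t^{1/4}\|n(t)\|_{4/3}+t\|n(t)\|_\infty,\qquad[u]_t=t^{1/4}\|u(t)\|_4,\\
[w]_t=t^{-1/4}\|w(t)\|_4+t^{1/4}\|\nabla w(t)\|_4+t^{1/2}\|\nabla w(t)\|_\infty,
\end{gather*}
and $[X]_t=[n]_t+[w]_t+[u]_t$. By interpolation, $t^{3/4}\|n(t)\|_4\le[n]_t$. The nonlinear terms are
\[
F(X)=n\big(u+S(\cdot,c)\nabla c-b_*\big),\qquad f(X)=u\cdot\nabla c+k(c)n .
\]
A superscript $\Delta$ denotes the difference of a quantity evaluated at two triples $X$ and $X'$. Suppose $[X]_t,[X']_t\le3\rho$. We have
\begin{gather*}
\|(S\nabla c)^\Delta\|_4\le C\|\nabla w^\Delta\|_4+C\|w^\Delta\|_4\|\nabla c'\|_\infty,\qquad
t^{1/4}\|S(\cdot,c)\nabla c-b_*\|_4\le C[w]_t,\\
\|f^\Delta\|_4\le\|u^\Delta\|_4\|\nabla c\|_\infty+\|u'\|_4\|\nabla w^\Delta\|_\infty+C\|n^\Delta\|_4+C\|n'\|_\infty\|w^\Delta\|_4 .
\end{gather*}
H\"older's inequality then gives
\begin{equation}\label{lip}
g_{F^\Delta}(t)\le C\rho(1+\rho)[X^\Delta]_t,\qquad
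t^{3/4}\|f^\Delta(t)\|_4\le C\big([n^\Delta]_t+[u^\Delta]_t+\rho[X^\Delta]_t\big).
\end{equation}

\begin{proposition}\label{local}
There are stopping times $\tau_R\in(0,T]$, given by \eqref{stop} below for integers $R>\|u_0\|_2$, and a mild solution on each interval $[0,\tau_R]$.
\end{proposition}

\begin{proof}
Let $\eps_0,\eps_1\in(0,1]$ and $\rho_R(t)=\eps_0+Rt$. Set $\hat n(t)=n(t)\min\{1,\rho_R(t)/[n]_t\}$, and define $\hat w$ and $\hat u$ in the same way. These radial retractions are $2$-Lipschitz in the respective norms. Let $\Phi_1(X)$ be the solution of \eqref{lineq} with $y_0=n_0$, $b=b_*$ and $F=F(\hat X)$. Put
\begin{align*}
\Phi_2(X)(t)&=-\int_0^te^{(t-s)\mu\Delta}f(\hat X)\,ds,\\
\Phi_3(X)(t)&=e^{-t\nu A}u_0-\int_0^te^{-(t-s)\nu A}\big(B(\hat u,\hat u)+\PP(\hat n\nabla\phi)\big)ds+Z(t),
\end{align*}
where $Z(t)=\int_0^te^{-(t-s)\nu A}\sigma(u)dW_s$. Let $\tilde\rho(t)=\rho_R(t)(1+\rho_R(t))+t^{1/2}$. We use \eqref{lip}, \eqref{linest}, \eqref{heat} and \eqref{stokes}, and substitute $s=rt$ in the time integrals. Since $\gamma\le\frac14$, this gives
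\begin{equation}\label{Phi}
\begin{aligned}
[\Phi_1^\Delta]_t+[\Phi_3^\Delta-Z^\Delta]_t+\|(\Phi_3^\Delta-Z^\Delta)(t)\|_2&\le C\,\II\big(\tilde\rho\,[X^\Delta]\big)(t),\\
[\Phi_2^\Delta]_t&\le C\,\II\big([n^\Delta]+[u^\Delta]+\tilde\rho\,[X^\Delta]\big)(t).
\end{aligned}
\end{equation}
Here $C$ does not depend on $R,\eps_0,\eps_1$.

Consider the Banach space of adapted processes that are continuous on $(0,T]$ in $C(\bar\OO)\times C^1(\bar\OO)\times(H\cap L^4)$ and for which
\[
\|X\|_\Lambda^{16}=\EE\sup_{0<t\le T}e^{-16\Lambda t}\big([n]_t+\eps_1[w]_t+[u]_t+\|u(t)\|_2\big)^{16}<\infty .
\]
The map $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ preserves adaptedness and continuity, and $\|\Phi(0)\|_\Lambda<\infty$. By \eqref{Phi}, \eqref{conv} and ({\bf C.3}),
\begin{gather*}
\|\Phi^\Delta\|_\Lambda\le C\big(\eps_1+\eps_1^{-1}\omega_\Lambda+\Lambda^{-1/8}\big)\|X^\Delta\|_\Lambda,\\
\omega_\Lambda=\sup_{t\le T}\int_0^1(1-r)^{-3/4}r^{\gamma-1}\tilde\rho(rt)e^{-\Lambda t(1-r)}dr .
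\end{gather*}
For $t\le t_1$ the last integral is at most $C\tilde\rho(t_1)$. For $t\ge t_1$ it tends to zero uniformly as $\Lambda\to\infty$. Letting $t_1\to0$ gives $\limsup_{\Lambda\to\infty}\omega_\Lambda\le C\eps_0$. We choose $\eps_1$ small and then $\eps_0$ small, both independently of $R$, and finally $\Lambda$ large. Then $\Phi$ is a contraction. Let $X^R=(n,w,u)$ be its fixed point.

Put $l=\limsup_{t\downarrow0}([n]_t+\eps_1[w]_t+[u]_t)$, which is finite almost surely. As $t\downarrow0$ we have $[\Phi_1(0)]_t\to0$ by Lemma \ref{linear}, $[e^{-t\nu A}u_0]_t\to0$ by density, and $[Z]_t\to0$. Also $\Phi_2(0)=0$. So \eqref{Phi} with $X'=0$ and Fatou's lemma give $l\le C(\eps_1+\eps_0/\eps_1)l\le l/2$. Hence $[X^R]_t\to0$.

It follows that $n(t)\to n_0$ in $L^1$, that $u(t)\to u_0$ in $H$, and that $w$ is bounded. Therefore
\begin{equation}\label{stop}
\tau_R=\inf\big\{t>0:\ \max\{[n]_t,[w]_t,[u]_t\}\ge\rho_R(t)\ \text{ or }\ \|u(t)\|_2\ge R\big\}\wedge T
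\end{equation}
is almost surely positive. On $[0,\tau_R]$ the retractions act trivially, so $(n,c_*+w,u)$ is a mild solution there.
\end{proof}

\subsection{Uniqueness of Local Solutions}

\begin{proposition}\label{uniq}
A mild solution on $[0,\zeta]$ agrees with the solution of Proposition \ref{local} on $[0,\zeta\wedge\tau_R]$.
\end{proposition}

\begin{proof}
Let $X'=(n',c'-c_*,u')$ correspond to the given solution. By Definition \ref{mild}, $[n']_t$, $[u']_t$ and $t^{3/4}\|f(X')\|_4$ tend to zero as $t\downarrow0$. Then $[w']_t\to0$ by \eqref{heat}. Define $\tau_R'$ from $X'$ by \eqref{stop}, and put $\zeta'=\zeta\wedge\tau_R\wedge\tau_R'$.

By the uniqueness in Lemma \ref{linear}, both $X'$ and $X^R$ satisfy $X=\Phi(X)$ on $(0,\zeta']$. The estimates \eqref{Phi} involve only past times, and \eqref{conv} applies to $g=1_{[0,\zeta']}(\sigma(u)-\sigma(u'))$. So the contraction estimate holds for $1_{(0,\zeta']}(X^R-X')$, whose norm is finite. This process therefore vanishes. Since the paths are continuous and agree up to $\zeta'$, we have $\zeta'=\zeta\wedge\tau_R$.
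\end{proof}

In particular the solutions $X^R$ are consistent and $\tau_R$ is nondecreasing in $R$. They define a solution $(n,c,u)$ on $[0,\tau)$, where $\tau=\sup_R\tau_R\le T$.

\subsection{Global Existence}

The estimates for the fluid use only the mass of $n$.

\begin{lemma}\label{energy}
For every finite $p$ we have $\EE\sup_{t<\tau}\|u(t)\|_2^p<\infty$. Moreover $\int_0^\tau\|u\|_4^4\,dt<\infty$ almost surely.
\end{lemma}

\begin{proof}
For $\lambda>0$ let $Y(t)=-\int_0^te^{-(t-s)(\nu A+\lambda)}\PP(n\nabla\phi)\,ds$. By \eqref{stokes} and Lemma \ref{basic},
\[
\|Y(t)\|_4\le\eps:=Cm\lambda^{-1/8}.
\]
The process $\tilde u=u-Y$ solves $d\tilde u+(\nu A\tilde u+B(u,u))dt=\lambda Y\,dt+\sigma(u)dW_t$. On $[s,\tau_R]$, $s>0$, the term $B(u,u)$ is bounded in $V^*$, so the equation holds there in the variational sense. Since $\langle B(u,\tilde u),\tilde u\rangle=0$,
\[
|\langle B(u,u),\tilde u\rangle|=|\langle B(u,Y),\tilde u\rangle|\le\eps\big(C\|\nabla\tilde u\|_2+\eps\big)\|\nabla\tilde u\|_2 .
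\]
Fix $\lambda$ so that $\eps$ is small. It\^o's formula gives
\begin{equation}\label{ito}
d\|\tilde u\|_2^2+\nu\|\nabla\tilde u\|_2^2\,dt\le\big(C+\|\sigma(u)\|^2_{\mathcal L_0^2}\big)dt+2\langle\tilde u,\sigma(u)dW_t\rangle,
\end{equation}
with $C$ independent of $R$, $s$ and $T$. We let $s\downarrow0$, using the continuity of $\tilde u$ in $H$. The Burkholder--Davis--Gundy inequality, ({\bf C.3}) and Gronwall's lemma then yield, for $p\ge2$,
\[
\EE\sup_{t\le\tau_R}\|\tilde u(t)\|_2^p+\EE\Big(\int_0^{\tau_R}\|\nabla\tilde u\|_2^2\,dt\Big)^{p/2}\le C_{p,T}.
\]
Let $R\to\infty$ and use $\|\tilde u\|_4^4\le C\|\tilde u\|_2^2\|\nabla\tilde u\|_2^2$.
\end{proof}

On an interval $J=[t_0,t_0+h]$, write $\JJ z(t)=\int_{t_0}^t(t-s)^{-3/4}z(s)\,ds$. H\"older's inequality gives
\begin{equation}\label{holder}
\sup_J\JJ z\le Ch^{1/8}\|z\|_{L^8(J)}\le Ch^{3/16}\|z\|_{L^{16}(J)} .
\end{equation}

\begin{lemma}\label{hls}
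For every $C_0$ there is $\eps_2>0$ with the following property. If $a,z,r\ge0$, $\|a\|_{L^4(J)}\le\eps_2$, $z\in L^2(J)$ and $z\le r+C_0\JJ(az)$, then $\|z\|_{L^{16}(J)}\le2\|r\|_{L^{16}(J)}$.
\end{lemma}

\begin{proof}
By the H\"older and Hardy--Littlewood--Sobolev inequalities, the positive operator $z\mapsto C_0\JJ(az)$ has norm at most $\frac12$ on both $L^2(J)$ and $L^{16}(J)$ when $\eps_2$ is small. Iterate the inequality. The remainder tends to zero in $L^2(J)$, and the resulting series converges in $L^{16}(J)$.
\end{proof}

\begin{lemma}\label{L4}
Almost surely, $\sup_{t_1\le t<\tau}\|u(t)\|_4<\infty$ for every $t_1\in(0,\tau)$.
\end{lemma}

\begin{proof}
By Lemma \ref{energy}, $Z(t)=\int_0^te^{-(t-s)\nu A}1_{\{s<\tau\}}\sigma(u)dW_s$ has bounded paths in $L^4$. Put $y=\|u\|_4$ and restart the equation for $u$ at a time $t_0\in(0,\tau)$. On an interval of length at most $1$, \eqref{stokes} gives
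\[
y\le r+C\JJ(y^2),\qquad r=C\big(y(t_0)+m+\sup_t\|Z(t)\|_4\big).
\]
If $\int y^4\le\eps_2^4$ on that interval, then Lemma \ref{hls} and \eqref{holder} give
\begin{equation}\label{step}
\sup y\le r+Cr^2 .
\end{equation}
By Lemma \ref{energy}, $[t_1,\tau)$ is a finite union of such intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a path outside a null set. Choose $t_1\in(0,\tau)$ with $[X]_t<\eps_0$ on $(0,t_1]$. By Lemma \ref{L4}, $\|u\|_4$ is bounded on $[t_1/2,\tau)$. For each $t\in[t_1,\tau)$, apply Theorem \ref{apriori} on $[t_1/2,t]$ with $b=S(\cdot,c)\nabla c$ and $f=-k(c)n$. Its hypotheses hold by Lemma \ref{basic}. It follows that $n$ and $\nabla c$ are bounded on $[t_1,\tau)$.

Thus $[X]_t+\|u(t)\|_2$ is bounded on $(0,\tau)$. For large $R$, the bound is smaller than both $Rt_1$ and $R$, and then \eqref{stop} forces $\tau_R=T$. So the solution exists on $[0,T]$, and it is unique by Proposition \ref{uniq}. As $T$ is arbitrary, we obtain a unique global solution.

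Part (a) follows from Lemmas \ref{basic} and \ref{energy}, once we know that $Y\in L^2(0,T;V)$. This holds because $\|n(t)\|_{4/3}=O(t^{-1/4})$, so that $\PP(n\nabla\phi)\in L^2(0,T;V^*)$. Part (b) is Theorem \ref{apriori} on $[t/2,t]$.

Now let $\sigma=0$. By \eqref{ito} and Poincar\'e's inequality, $\|u(t)\|_2$ and $\int_t^{t+2}\|u\|_4^4\,ds$ are bounded uniformly in $t\ge0$. For $t\ge2$, choose $t_0\in[t-2,t-1]$ at which $\|u\|_4^4$ does not exceed its mean on that interval. A bounded number of applications of \eqref{step} leads from $t_0$ to $t$. So $\|u(t)\|_4$ is bounded for $t\ge\frac12$, and (c) follows from (b).
\end{proof}

\begin{Rem}
The estimates \eqref{ito} and \eqref{step} and Theorem \ref{apriori} do not use the form of $S$. They apply equally when $\sigma=0$ and $S=S(x,n,c)$ satisfies $|S|\le S_0(c)$ with $S_0$ locally bounded, as in \cite{LSWX,Cao,W15}. For any nonnegative classical solution of that system on $(0,T_{\max})$, $T_{\max}\le\infty$, they bound $\|n\|_\infty$, $\|\nabla c\|_\infty$ and $\|u\|_4$ on $[t_1,T_{\max})$ for every $t_1>0$. No smallness is required.
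\end{Rem}

\begin{proof}[Proof of Corollary \ref{reg}]
Sections 3.1 and 3.2 of \cite{ZZ}, with the beginning of Section 3.3, give a local solution in $\mathcal X=C(\bar\OO)\times W^{1,q}\times D(A^\alpha)$. It is defined up to a stopping time $\zeta=\lim_i\zeta_i>0$, its $\mathcal X$-norm is bounded by a deterministic constant on each $[0,\zeta_i]$, and that norm is unbounded on $[0,\zeta)$ if $\zeta<\infty$. The construction uses only semigroup estimates, local Lipschitz continuity of $\chi$ and $k$, and the Lipschitz conditions on $\sigma$ in $H$ and $D(A^\alpha)$.

By \eqref{heat} and $q>2$, this is a mild solution in our sense on each $[0,\zeta_i]$. So it equals the global solution there. Hence $\|n\|_\infty$, $\|c\|_{W^{1,q}}$ and $\|u\|_4$ are almost surely bounded on $[0,\zeta\wedge T)$. It remains to bound $\|A^\alpha u\|_2$.

Since $1-\alpha<\frac12$, the equation for $u$ and the regularity of $Z$ show that $u$ is almost surely bounded in $D(A^{1-\alpha})\subset L^p$, where $\frac1p=\alpha-\frac12$. Also
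\[
\|B(u,u)\|_2\le\|u\|_p\|\nabla u\|_{1/(1-\alpha)}\le C\|u\|_p\|A^\alpha u\|_2 .
\]
Let $\xi_j$ be the first time at which $\|u\|_p+\|n\|_\infty\ge j$, and put $x(t)=\EE\sup_{s\le t\wedge\xi_j\wedge\zeta_i}\|A^\alpha u(s)\|_2^2$. The equation for $u$, the maximal inequality for stochastic convolutions and the condition on $\sigma$ give
\[
x(t)\le C_j+C_j\int_0^t(t-s)^{-\alpha}x(s)\,ds .
\]
By the singular Gronwall lemma, $x(T)$ is bounded independently of $i$. Letting $i\to\infty$ and then $j\to\infty$ shows that $\|A^\alpha u\|_2$ is almost surely bounded on $[0,\zeta\wedge T)$. Hence $\zeta=\infty$.
\end{proof}

\section{Uniqueness of Weak Solutions}

In this section we show that every weak solution is a mild solution.

\begin{proof}[Proof of Theorem \ref{weakthm}]
Testing with eigenfunctions of the Neumann Laplacian and of $A$ shows that a weak solution satisfies \eqref{mildeq}, after $n$ and $c$ are changed on a null set of times. Since $u\in C([0,T];H)$, the stochastic convolution $Z$ has bounded paths in $L^4$. Fix a path and put
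\[
a=\|\nabla c\|_4+\|u\|_4,\qquad z=\|n\|_2,\qquad Q=\sup_{t\le T}\big(\|n(t)\|_1+\|Z(t)\|_4\big).
\]
Then $a+z^{1/2}\in L^4(0,T)$. Let $0<h\le t\le T$ be such that
\[
e:=\|a+z^{1/2}\|_{L^4(t-h,t)}+Qh^{1/4}
\]
is at most $\min\{1,\eps_2\}$, with $\eps_2$ from Lemma \ref{hls}. Choose $t_0\in(t-h,t-h/2)$ with $a(t_0)+z(t_0)^{1/2}\le2eh^{-1/4}$. Restarting \eqref{mildeq} at $t_0$ and using \eqref{heat} and \eqref{stokes}, we obtain on $[t_0,t]$
\[
z\le Ce^2h^{-1/2}+C\JJ(az),\qquad a\le Ceh^{-1/4}+C\JJ z+C\JJ(a^2).
\]
Lemma \ref{hls} gives $\|z\|_{L^{16}}\le Ce^2h^{-7/16}$, so $\JJ z\le Ce^2h^{-1/4}$ by \eqref{holder}. A second application gives $\|a\|_{L^{16}}\le Ceh^{-3/16}$. Using \eqref{holder} again, we get
\begin{equation}\label{az}
a\le Ceh^{-1/4},\qquad z\le Ce^2h^{-1/2}\qquad\text{on }[t-h/2,t].
\end{equation}

We now raise the spatial integrability. Suppose that $\|n\|_p\le Ceh^{-1+1/p}$ on an interval of length comparable to $h$ that ends at $t$. Let $0<\frac1p-\frac1q<\frac14$. By \eqref{az}, the flux $n(u+S\nabla c)$ is at most $Ce^2h^{-5/4+1/p}$ in $L^r$, where $\frac1r=\frac1p+\frac14$. The time singularity in \eqref{heat} has exponent $\frac34+\frac1p-\frac1q<1$. Hence $\|n\|_q\le Ceh^{-1+1/q}$ on the right half of the interval. The steps $2\to3\to6\to\infty$ give $\|n\|_\infty\le Ce/h$.

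The same argument applies to $\nabla c$, with the steps $4\to8\to\infty$ and the bounds $\|\nabla c\|_p\le Ch^{-1/2+1/p}$. Here the source $u\cdot\nabla c$ is estimated in $L^r$ and $k(c)n$ in $L^q$. The gradient of the free term is estimated by interpolation between its bounds $Ch^{-1/4}$ in $L^4$ and $Ch^{-1/2}\|c_0\|_\infty$ in $L^\infty$. Altogether,
\[
h\|n(t)\|_\infty+h^{1/4}\|u(t)\|_4\le Ce,\qquad h^{1/2}\|\nabla c(t)\|_\infty\le C .
\]

For small $t$ we may take $h=t$. Then $e\to0$ as $t\downarrow0$, which proves (2) of Definition \ref{mild}. For $t$ in a compact subset of $(0,T]$, one fixed small $h$ is admissible. So the three norms are locally bounded, and \eqref{mildeq} gives the required continuity at positive times. As in the proof of Proposition \ref{uniq}, $[X]_t\to0$ for $X=(n,c-c_*,u)$. Lemma \ref{linear} with $F=F(X)$ then shows that $n(t)\to n_0$ in $L^1$. Thus $(n,c,u)$ is a mild solution, and Theorem \ref{main} applies.
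\end{proof}

\end{document}
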